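\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\bm u}
\newcommand{\vg}{\bm g}
\newcommand{\vF}{\bm F}
\newcommand{\vphi}{\bm\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Div}{\operatorname{div}}

\title{A simpler existence proof for thermally driven flows\\ of a self-gravitating gas in an exterior domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Chaudhuri, Feireisl, Zatorska and Zegarli\'nski on global weak solutions of the Navier--Stokes--Fourier--Poisson system with finite mass outside a body of prescribed temperature. With an explicit reference temperature of Hopf's type, the energy bound reduces to one algebraic inequality. The proof also shows that the body need not be hotter than the far field.
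\end{abstract}

\tableofcontents

\section{Introduction}

A basic model of a stellar atmosphere consists of a viscous, heat conducting, self-gravitating gas around a rigid core with given surface temperature. The gas has finite mass, and its temperature approaches a positive constant at infinity. Chaudhuri, Feireisl, Zatorska and Zegarli\'nski \cite[Theorem 3.1]{CFZZ} proved that this problem has global weak solutions for large data. Our aim is a simpler proof of their theorem.

Weak solutions on unbounded domains with insulated boundary were constructed by Poul \cite{Poul} and by Jessl\'e, Jin and Novotn\'y \cite{JJN}. If the boundary temperature is prescribed, the heat flux through the boundary is unknown, and the total energy is replaced by the ballistic energy. The latter involves a reference temperature $\Theta$ extending the boundary data. For bounded domains, this theory was developed in \cite{CF,FNopen}, where the estimates are obtained with a harmonic $\Theta$.

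The proof in \cite{CFZZ}, the only one we know, exhausts the fluid region by bounded domains. Its reference temperature is harmonic inside a fixed sphere and constant outside. This choice requires elliptic regularity and a larger class of test functions, and it produces a surface term that is treated by the maximum principle. The ballistic energy is then corrected to make it coercive, and Gronwall's lemma is applied. Along the way, results on the pressure law, the gravitational work and the transport of entropy are imported from \cite{FLS}, \cite{DFPS} and \cite{CF}.

We take instead an explicit $\Theta$ with $|\nabla\Theta|\le C\ep/\operatorname{dist}(x,\partial\Omega)$. One application of Hardy's inequality then controls the whole entropy flux, both conductive and convective. All other terms are sublinear in the sum $Y$ of energy and dissipation, so that
\[
Y\le C\ep Y+C_\ep Y^{3/4}.
\]
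There is no elliptic problem for $\Theta$, no surface term, no corrected functional and no Gronwall argument, and none of the three imported results is needed. Sections \ref{s:mass}--\ref{s:ball} replace the entire derivation of the uniform bounds in \cite[Section 4.2]{CFZZ}.

As in \cite{CFZZ}, we quote the existence theorem and the compactness theory for bounded regions (Propositions \ref{A} and \ref{B}). The rest of our proof supplies points that \cite{CFZZ} leaves to the reader: the coupling to gravity in the approximate problem, the integrability of the gravitational work, and the fact that neither mass nor entropy is lost at infinity.

The devices we use have earlier sources. The cut-off is the one introduced by Hopf \cite{Hopf} for boundary velocities; see \cite{BFN} for a related extension in compressible flow, and \cite{DC} for boundary layer temperature profiles in incompressible convection. Small densities are controlled through the renormalized continuity equation, as in \cite{CFZZ}. Sending the truncation level to zero is an idea used by Chiodaroli and Feireisl \cite{ChF} for long time averages. The use of the potential energy follows \cite{DFPS}, and its explicit discretization in time is the convex splitting idea of Eyre \cite{Eyre}. The pressure estimate is that of Lions \cite{Lions} and of Feireisl and Petzeltov\'a \cite{FP}, summed over a partition of unity.

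\subsection{Field equations}

The density $\vr$, velocity $\vu$ and temperature $\vt$ obey the balances of mass, momentum and entropy
\begin{gather*}
\partial_t\vr+\Div(\vr\vu)=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\mathbb S+\vr\vg,\\
\partial_t(\vr s)+\Div\vF=\sigma .
\end{gather*}
With $\mathbb D\vu$ the symmetric part of $\nabla\vu$, the viscous stress, entropy flux and entropy production are
\begin{gather*}
\mathbb S=2\mu(\vt)\big(\mathbb D\vu-\tfrac13\Div\vu\,\mathbb I\big)+\lambda(\vt)\Div\vu\,\mathbb I,\\
\vF=\vr s\vu-\kappa(\vt)\nabla\log\vt,\qquad
\sigma=\vt^{-1}\,\mathbb S:\mathbb D\vu+\kappa(\vt)|\nabla\log\vt|^2 .
\end{gather*}
The force is the attraction of the gas and of the core, whose density $\bar\vr(x)\ge0$ is bounded and vanishes in the fluid region:
\begin{equation}\label{grav}
\vg=\nabla G,\qquad G=K*(\vr+\bar\vr),\qquad K(x)=\frac1{4\pi\mathfrak g|x|},\quad \mathfrak g>0 .
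\end{equation}
Thus $-\mathfrak g\Delta G=\vr+\bar\vr$ in $\R^3$.

\subsection{Fluid domain and boundary conditions}

The gas fills an exterior domain $\Omega\subset\R^3$ with compact boundary of class $C^{2+\nu}$. We require
\[
\vu=0,\quad \vt=\vt_B\quad\text{on }\partial\Omega,\qquad
(\vr,\vu,\vt)\to(0,0,\vt_\infty)\quad\text{as }|x|\to\infty,
\]
where $\vt_\infty>0$ is a constant and
\begin{equation}\label{bdata}
\vt_B>0,\qquad \vt_B-\vt_\infty\in C_c^{2+\nu}([0,T]\times\R^3).
\end{equation}
Fix an open ball $B_r$ about the origin that contains the core and outside which $\vt_B=\vt_\infty$.

\subsection{Constitutive relations}\label{s:const}

The pressure, internal energy and entropy have a molecular and a radiative part:
\begin{gather*}
p=p_m+\tfrac a3\vt^4,\qquad \vr e=\tfrac32p_m+a\vt^4,\qquad \vr s=\vr s_m+\tfrac{4a}3\vt^3,\qquad a>0,\\
p_m=\vt^{5/2}P(Z),\qquad s_m=\mathcal S(Z),\qquad Z=\vr\vt^{-3/2}.
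\end{gather*}
Here $P\in C^2[0,\infty)$, $P(0)=0$, and for $Z>0$
\begin{gather*}
P'(Z)>0,\qquad \frac{P(Z)}Z\ge\underline P>0,\qquad 0<\frac{\frac53P(Z)-ZP'(Z)}{Z}<\overline P,\\
\mathcal S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad \lim_{Z\to\infty}\mathcal S(Z)=0 .
\end{gather*}
The transport coefficients belong to $C^1[0,\infty)$ and satisfy
\[
\mu\approx1+\vt,\qquad |\mu'|\lesssim1,\qquad 0\le\lambda\lesssim1+\vt,\qquad \kappa\approx1+\vt^\beta,\quad\beta>6 .
\]
We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on the data and $T$, and $A\approx B$ if also $B\lesssim A$. In particular, $C$ never depends on the parameters $n,k,\ep,R$ used below.

We record the consequences that we need. Since $(Z^{-5/3}P)'=\frac23Z^{-2/3}\mathcal S'<0$, the function $Z^{-5/3}P$ decreases to a limit $p_\infty\ge0$. Integration over $(Z,\infty)$ gives
\[
0\le P(Z)-p_\infty Z^{5/3}\le\tfrac23Z\mathcal S(Z).
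\]
As $P(Z)\ge\underline PZ$ and $\mathcal S(\infty)=0$, this forces $p_\infty>0$. Hence $P\approx Z+Z^{5/3}$. Moreover, $0<-\mathcal S'\lesssim1/Z$, so $0<\mathcal S\lesssim1+\log(1+1/Z)$. Therefore
\begin{equation}\label{eos}
p_m\approx\vr^{5/3}+\vr\vt,\qquad
0\le\vr s_m\lesssim\vr+\vr\log\Big(1+\frac{\vt^{3/2}}\vr\Big),\qquad
0\le \vr s\lesssim1+\vr+\vt^3 .
\end{equation}
In particular, $\vr s_m$ extends continuously by zero to $\vr=0$.

Section \ref{s:weak} defines weak solutions, Section \ref{s:main} states the theorem, and Section \ref{s:proof} proves it.

\section{Weak formulation}\label{s:weak}

Outside the fluid domain we set $\vr=0$, $\vu=0$ and $\vt=\vt_B$. We abbreviate $L^p(0,T;X)$ to $L^pX$, and $\|\cdot\|_q$ is the $L^q$ norm in space.

\subsection{Initial data}

We assume $\vr_0\ge0$, $\vt_0>0$ and
\begin{equation}\label{idata}
\vr_0\in L^1\cap L^{5/3}(\Omega),\qquad \vr_0\log\vr_0,\ \vr_0|\vu_0|^2\in L^1(\Omega),\qquad \vt_0-\vt_\infty\in L^2\cap L^\infty(\Omega).
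\end{equation}
The total mass is $m_0=\int_\Omega\vr_0$.

\subsection{Weak form of the field equations}

\paragraph{Continuity equation.} For $b(\vr)=\vr$ and for every $b\in C^1[0,\infty)$ with $b'\in C_c[0,\infty)$,
\begin{equation}\label{ce}
\int_0^T\!\!\int_{\R^3}\Big[b(\vr)(\partial_t\phi+\vu\cdot\nabla\phi)+\big(b(\vr)-\vr b'(\vr)\big)\phi\Div\vu\Big]=-\int_{\R^3}b(\vr_0)\phi(0)
\end{equation}
whenever $\phi\in C_c^1([0,T)\times\R^3)$.

\paragraph{Momentum equation.} For $\vphi\in C_c^1([0,T)\times\Omega;\R^3)$,
\begin{equation}\label{me}
\int_0^T\!\!\int_\Omega\Big[\vr\vu\cdot\partial_t\vphi+(\vr\vu\otimes\vu+p\mathbb I-\mathbb S):\nabla\vphi+\vr\vg\cdot\vphi\Big]=-\int_\Omega\vr_0\vu_0\cdot\vphi(0).
\end{equation}

\paragraph{Entropy inequality.} For $0\le\phi\in C_c^1([0,T)\times\Omega)$,
\begin{equation}\label{ei}
\int_0^T\!\!\int_\Omega\big[\vr s\,\partial_t\phi+\vF\cdot\nabla\phi+\sigma\phi\big]\le-\int_\Omega\vr_0s(\vr_0,\vt_0)\phi(0).
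\end{equation}

\paragraph{Ballistic energy inequality.} Call $\Theta$ \emph{admissible} if $\Theta>0$, $\Theta=\vt_B$ on $\partial\Omega$ and $\Theta-\vt_\infty\in C_c^1([0,T]\times\overline\Omega)$. Put
\[
E_\Theta=\tfrac12\vr|\vu|^2+\vr e-\Theta\vr s+\tfrac a3\vt_\infty^4 .
\]
For every admissible $\Theta$ and a.a.\ $\tau\in(0,T)$,
\begin{equation}\label{be}
\Big[\int_\Omega E_\Theta\Big]_{t=0}^{t=\tau}+\int_0^\tau\!\!\int_\Omega\Theta\sigma
\le\int_0^\tau\!\!\int_\Omega\big[\vr\vg\cdot\vu-\vr s\,\partial_t\Theta-\vF\cdot\nabla\Theta\big],
\end{equation}
where the value at $t=0$ is computed from the initial data.

\subsection{Weak solutions}

\begin{Definition}[Weak solution]\label{def}
A weak solution is a triple $(\vr,\vt,\vu)$ with $\vr\ge0$, $\vt>0$ a.e.,
\[
\vr\in C_{\rm weak}([0,T];L^{5/3}(\Omega)),\qquad \vu\in L^2D_0^{1,2}(\Omega),\qquad \vt-\vt_B\in L^2W_0^{1,2}(\Omega),
\]
such that $\int_\Omega\vr(t)=m_0$ for all $t$, and \eqref{ce}--\eqref{be} hold with absolutely convergent integrals.
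\end{Definition}

Here $D_0^{1,2}$ is the completion of $C_c^\infty$ in the norm $\|\nabla\cdot\|_2$. With $\vg$ given by \eqref{grav}, this is the notion of solution of \cite{CFZZ}. There the density is extended by $\bar\vr$ instead of zero, which does not affect \eqref{ce}. We also use the definition on bounded domains with a prescribed force $\vg$.

\section{Main result}\label{s:main}

\begin{Theorem}[Global existence]\label{main}
Let $T>0$, let $\Omega\subset\R^3$ be an exterior domain of class $C^{2+\nu}$, and assume the constitutive relations of Section \ref{s:const}. For all data satisfying \eqref{bdata} and \eqref{idata}, the Navier--Stokes--Fourier system with the gravitational force \eqref{grav} has a weak solution in $(0,T)\times\Omega$.
\end{Theorem}

This contains \cite[Theorem 3.1]{CFZZ}, which assumes in addition that $\vt_B>\vt_\infty$ on $[0,T]\times\partial\Omega$ and that $P''(0)=0$. The weak--strong uniqueness principle of \cite{CFZZ} is a separate result, which we do not revisit.

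\section{Proof of Theorem \ref{main}}\label{s:proof}

\subsection{Invading domains}

We start from the existence theorem for bounded domains: \cite[Theorem 4.2]{CF} and \cite[Chapter 12, Theorem 18]{FNopen}; see also \cite{BFLMY}. Its hypothesis $p_\infty>0$ was checked in Section \ref{s:const}.

\begin{Proposition}\label{A}
Let $U$ be a bounded domain of class $C^{2+\nu}$, let $\vt_B>0$ be of class $C^{2+\nu}$, and let $\vg=\vg(x)$ be smooth and bounded. For all data $\vr_0\ge0$, $\vt_0>0$, $\vu_0$ with $\vr_0|\vu_0|^2+\vr_0e(\vr_0,\vt_0)\in L^1(U)$ there is a weak solution in $(0,T)\times U$ with force $\vg$. It satisfies $\vr|\vu|^2+\vr e\in L^\infty L^1$ and $\sigma\in L^1L^1$.
\end{Proposition}

For $n\ge3$ let $\Omega_n=\Omega\cap B_{r+n}$, and let $\omega_n$ be the centred Gaussian density with covariance $\mathbb I/n$. We construct $(\vr_n,\vt_n,\vu_n)$ on $\Omega_n$ by freezing gravity on short time intervals. Start at $t_0=0$ with the restricted initial data. Given the state at time $t_j$, apply Proposition \ref{A} on $(t_j,T)$ with
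\begin{equation}\label{gn}
\vg_n=\nabla\omega_n*K*(\vr_n(t_j)+\bar\vr).
\end{equation}
If $T-t_j\le2/n$, put $t_{j+1}=T$ and stop. Otherwise restart at a Lebesgue point $t_{j+1}\in(t_j+\frac1n,t_j+\frac2n)$ of the $L^1(\Omega_n)$-valued map $t\mapsto(\vr,\vr\vu,\vr|\vu|^2,\vr e,\vr s)$. The energy is finite at such a time. By averaging in the final time, all balance laws hold on $[t_j,t_{j+1}]$ with the corresponding end values, and these cancel when the intervals are joined. After finitely many steps we have a weak solution in $(0,T)\times\Omega_n$ with force $\vg_n$.

Since $\omega_n*K$ has a positive Fourier transform, the functional
\[
\mathcal G_n[\vr]=\frac12\int_{\R^3}(\vr+\bar\vr)\;\omega_n*K*(\vr+\bar\vr)
\]
is nonnegative and convex. For $t_j\le\tau\le t_{j+1}$, the continuity equation and convexity give
\[
\int_{t_j}^\tau\!\int\vr_n\vg_n\cdot\vu_n=\int\big(\vr_n(\tau)-\vr_n(t_j)\big)\,\omega_n*K*(\vr_n(t_j)+\bar\vr)
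\le\mathcal G_n[\vr_n(\tau)]-\mathcal G_n[\vr_n(t_j)].
\]
Summing over the intervals, we obtain
\begin{equation}\label{work}
\int_0^\tau\!\!\int\vr_n\vg_n\cdot\vu_n\le\mathcal G_n[\vr_n(\tau)]-\mathcal G_n[\vr_n(0)],\qquad 0\le\tau\le T.
\end{equation}

\subsection{Uniform bounds}

In this subsection we omit the index $n$ on the solution. Space integrals are over $\Omega_n$ unless stated otherwise.

\subsubsection{Mass, energy and dissipation}\label{s:mass}

The mass is constant and at most $m_0$. We split the ballistic energy as
\begin{equation}\label{split}
E_\Theta=E-\Theta\vr s_m-\tfrac{4a}3(\Theta-\vt_\infty)\vt^3,
\end{equation}
where
\[
E=\tfrac12\vr|\vu|^2+\tfrac32p_m+\tfrac a3(\vt-\vt_\infty)^2(3\vt^2+2\vt\vt_\infty+\vt_\infty^2)\ge0 .
\]
The quantity to be bounded is
\[
Y=1+\operatorname*{ess\,sup}_{0<t<T}\int E+\int_0^T\!\!\int\sigma ,
\]
which is finite for each $n$. We have $\mu(\vt)/\vt\gtrsim1$, and $2\|\mathbb D\vu-\frac13\Div\vu\,\mathbb I\|_2^2\ge\|\nabla\vu\|_2^2$ by integration by parts. With the growth of $\kappa$, this gives
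\begin{equation}\label{diss}
\int_0^T\!\!\int\Big(|\nabla\vu|^2+|\nabla\log\vt|^2+|\nabla\vt^3|^2+|\nabla\vt^{\beta/2}|^2\Big)\lesssim Y .
\end{equation}
By \eqref{eos} and the H\"older and Hardy--Littlewood--Sobolev inequalities,
\begin{equation}\label{half}
\|\vr\vu\|_1\lesssim Y^{1/2},\qquad
\mathcal G_n[\vr]\lesssim1+\|\vr\|_{6/5}^2\le1+m_0^{7/6}\|\vr\|_{5/3}^{5/6}\lesssim Y^{1/2}.
\end{equation}

\subsubsection{Entropy at small densities}

On $\Omega_n$, equation \eqref{ce} extends to every $b\in C[0,\infty)\cap C^1(0,\infty)$ with $b(0)=0$ and $|b'(\vr)|\lesssim\vr^{-1/2}$. To see this, cut off $b'$ near $0$ and $\infty$ and use dominated convergence. For $0<k\le1$ we choose
\[
b_k(\vr)=\vr\log\Big(1+\frac k\vr\Big)\le\sqrt{k\vr},\qquad
0\le b_k-\vr b_k'=\frac{k\vr}{k+\vr}\le\sqrt{k\vr}.
\]
Integrating \eqref{ce} in space and using \eqref{diss}, we find
\[
\int b_k(\vr(\tau))\le\int_\Omega b_k(\vr_0)+C(kY)^{1/2}.
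\]
By \eqref{idata} and dominated convergence, $\int_\Omega b_k(\vr_0)$ is finite and tends to zero as $k\to0$.

Since $1+\vt^{3/2}/\vr\le(1+k/\vr)(1+\vt^{3/2}/k)$ and $\log(1+z)\le3z^{1/3}$, \eqref{eos} implies
\begin{equation}\label{point}
\vr s_m\lesssim b_k(\vr)+k^{-1/3}\vr\,(1+\sqrt\vt).
\end{equation}
We also have $\int\vr(1+\vt)\lesssim Y$. Hence, for a.a.\ $\tau$ and every measurable set $A$,
\begin{equation}\label{entropy}
\int_A\vr s_m(\tau)\lesssim\int_\Omega b_k(\vr_0)+(kY)^{1/2}+k^{-1/3}\Big(Y\int_A\vr(\tau)\Big)^{1/2}.
\end{equation}
For $k=1$ this gives $\int\vr s_m\lesssim Y^{1/2}$. Small values of $k$ will control the entropy at infinity.

\subsubsection{Ballistic energy inequality}\label{s:ball}

Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Fix $\delta>0$ so small that the collar $N=\{x\in\Omega:d(x)<\delta\}$ lies in $B_r$ and carries normal coordinates. The one-dimensional Hardy inequality along the normals gives
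\begin{equation}\label{hardy}
\|v/d\|_{L^2(N)}\lesssim\|\nabla v\|_{L^2(N)}\qquad\text{if }v\in W^{1,2}(N),\ v|_{\partial\Omega}=0 .
\end{equation}
Take $\zeta\in C^\infty(\R;[0,1])$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $0<\ep<\delta$ put
\[
\Theta=\vt_\infty+\zeta\Big(\ep\log\frac1d\Big)(\vt_B-\vt_\infty).
\]
The cut-off equals $1$ near $\partial\Omega$ and vanishes for $d\ge e^{-1/\ep}$, in particular for $d\ge\ep$. Thus $\Theta$ is admissible, $\Theta=\vt_\infty$ outside $N$, and
\[
\Theta\approx1,\qquad|\partial_t\Theta|\lesssim1,\qquad|\nabla\Theta|\lesssim\min\{\ep/d,\,C_\ep\}.
\]
Here and below $C_\ep$ may depend on $\ep$, but not on $n$. Applying \eqref{hardy} to $v=\vt^{\beta/2}-\vt_B^{\beta/2}$ and using \eqref{diss}, we get the key estimate
\begin{equation}\label{key}
\big\|(1+\vt^{\beta/2})\nabla\Theta\big\|_{L^2L^2}\lesssim\ep Y^{1/2}+C_\ep .
\end{equation}

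By \eqref{eos}, $\beta>6$ and $\kappa|\nabla\log\vt|\le\sqrt{\kappa\sigma}$, the entropy flux satisfies
\[
|\vF|\lesssim\vr|\vu|+(1+\vt^{\beta/2})\big(|\vu|+\sqrt\sigma\big).
\]
The norm of $|\vu|+\sqrt\sigma$ in $L^2((0,T)\times N)$ is $\lesssim Y^{1/2}$, by \eqref{hardy} and \eqref{diss}. So \eqref{half}, \eqref{key} and the Cauchy--Schwarz inequality yield
\[
\int_0^T\!\!\int|\vF\cdot\nabla\Theta|\lesssim\ep Y+C_\ep Y^{1/2}.
\]

Now insert \eqref{split} into \eqref{be}, keeping $\int E(\tau)+\int_0^\tau\!\int\Theta\sigma$ on the left. The remaining terms are bounded as follows.
\begin{itemize}
\item The initial term is $\lesssim1$, by \eqref{idata}, \eqref{eos} and \eqref{point}.
\item The gravitational work and $\int\Theta\vr s_m$ are at most $CY^{1/2}$, by \eqref{work}, \eqref{half} and \eqref{entropy}.
\item The terms $(\Theta-\vt_\infty)\vt^3$ and $\vr s\,\partial_t\Theta$ vanish outside $N$, and $\int_N(1+\vr+\vt^3)\lesssim Y^{3/4}$.
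\end{itemize}
Taking the essential supremum over $\tau$, we arrive at $Y\le C\ep Y+C_\ep Y^{3/4}$. We fix $\ep$ with $C\ep\le\frac12$ and conclude that
\begin{equation}\label{Y}
Y\lesssim1 .
\end{equation}
In particular, the following functions are bounded uniformly in $n$:
\begin{equation}\label{bounds}
\begin{gathered}
\vr\ \text{ in }L^\infty(L^1\cap L^{5/3}),\qquad \vt-\vt_\infty\ \text{ in }L^\infty(L^2\cap L^4)\cap L^2W^{1,2},\\
\vu,\ \vt^3-\vt_\infty^3\ \text{ in }L^2L^6,\qquad \vg\ \text{ in }L^\infty L^3 .
\end{gathered}
\end{equation}
The second line follows from the Sobolev and Hardy--Littlewood--Sobolev inequalities in $\R^3$.

\subsubsection{Pressure estimate}

The compactness theory needs the usual improved integrability of the density. We prove it in the global form
\begin{equation}\label{press}
\int_0^T\!\!\int_{\Omega_{n-2}}\vr^{16/9}\lesssim1,
\end{equation}
because this will also show that the gravitational work is integrable.

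On a bounded Lipschitz domain $U$, the Bogovskii operator $\mathcal B_U$ is linear and satisfies $\Div\mathcal B_Uf=f-|U|^{-1}\int_Uf$. For $1<q<\infty$ it is bounded from $L^q(U)$ to $W_0^{1,q}(U)$ and from $(W^{1,q'}(U))^*$ to $L^q(U)$. It maps $C_c^\infty$ functions of mean zero to $C_c^\infty$ fields; see \cite{GHH}.

Take a partition of unity formed by the $\mathbb Z^3$-translates of a nonnegative function in $C_c^\infty(B_1)$. Merge those centred in $\overline B_{r+1}$ into one function $\chi_0$, and put $U_0=\Omega_3$. Each remaining function $\chi_j$ is supported in a unit ball $U_j\subset\Omega$. Summing over those $j\ge0$ for which $U_j\subset\Omega_n$, set
\[
\chi=\sum_j\chi_j,\qquad \vphi=\sum_j\mathcal B_{U_j}(\chi_jb),\qquad b=b(\vr)=(1+\vr)^{1/9}-1 .
\]
Then $\chi=1$ on $\Omega_{n-2}$, and $b^2\le\vr$, $b^{15}\le\vr^{5/3}$, $|b-\vr b'|\le b$. The sets $U_j$ have only two shapes and bounded overlap. Hence, uniformly in time,
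\[
\|\vphi\|_\infty+\|\nabla\vphi\|_2+\|\nabla\vphi\|_{15}+\|\Div\vphi-\chi b\|_\infty\lesssim1 .
\]
Express $\partial_t(\chi_jb)$ by \eqref{ce} and use $W^{1,30/23}(U_j)\subset L^{30/13}(U_j)$. The negative norm bound for $\mathcal B_{U_j}$, summed over $j$, gives
\[
\|\partial_t\vphi\|_{30/7}\lesssim\|b\vu\|_{30/7}+\|b\Div\vu\|_{30/17}\lesssim\|b\|_{15}\|\nabla\vu\|_2 .
\]
Test \eqref{me} with $\psi(t)\vphi$, where $\psi\in C_c^\infty(0,T)$, $0\le\psi\uparrow1$ and $\int|\psi'|\le2$. We obtain
\[
\int_0^T\!\!\int\chi p_mb\lesssim\|\vr\vu\|_{L^\infty L^1}+\int_0^T\!\!\int\Big(p_m+\vr|\vg|+|\vr\vu\cdot\partial_t\vphi|+|\mathbb T:\nabla\vphi|\Big),
\]
where $\mathbb T=\vr\vu\otimes\vu+\frac a3(\vt^4-\vt_\infty^4)\mathbb I-\mathbb S$. To justify this test, first replace $b$ by a bounded concave truncation. Then mollify in time, and approximate the mean-free arguments of $\mathcal B_{U_j}$ boundedly and a.e.\ by mean-free $C_c^\infty$ functions. The bounds do not depend on the truncation, which is removed by monotone convergence.

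By \eqref{bounds}, $\vr\vg$ is bounded in $L^\infty L^1$, $\vr\vu$ in $L^2L^{30/23}$, and $\vr\vu\otimes\vu$ in $L^1L^{15/14}$. Moreover,
\[
|\vt^4-\vt_\infty^4|\lesssim|\vt-\vt_\infty|\,(1+|\vt^3-\vt_\infty^3|),\qquad
|\mathbb S|\lesssim(1+|\vt-\vt_\infty|)\,|\nabla\vu|,
\]
so these two quantities are bounded in $L^2L^2$ and $L^2(L^2+L^{4/3})$, respectively. The right-hand side above is therefore bounded. Since $\vr^{16/9}\lesssim p_m(1+b)$, this proves \eqref{press}.

\subsection{Conclusion}

\subsubsection{Compactness on bounded sets}

The next statement is the weak stability theory of Feireisl and Novotn\'y \cite[Section 3.7]{FN}, applied to invading domains in \cite{JJN,Poul}. We state only its local content, so that it asserts nothing about spatial infinity.

\begin{Proposition}\label{B}
Let $(\vr_n,\vt_n,\vu_n)$ be weak solutions on $\Omega_n$ with forces $\vg_n$, starting from the restrictions of data \eqref{idata}. Suppose that on each fixed cylinder $(0,T)\times\Omega_R$, uniformly for large $n$,
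\begin{gather*}
\vr_n|\vu_n|^2+\vr_ne_n\in L^\infty L^1,\qquad \sigma_n\in L^1L^1,\qquad \vr_n\in L^{16/9}L^{16/9},\\
\vu_n,\ \log\vt_n,\ \vt_n^{\beta/2}\in L^2W^{1,2},\qquad \vg_n\in L^\infty L^3 .
\end{gather*}
Then a subsequence has the following properties, with convergence on each such cylinder.
\begin{enumerate}
\item[(i)] $\vr_n\to\vr$ in $C_{\rm weak}([0,T];L^{5/3})$, $\vr_n\vu_n\to\vr\vu$ in $C_{\rm weak}([0,T];L^{5/4})$, $\vu_n\rightharpoonup\vu$ in $L^2W^{1,2}$, and $\vt_n\to\vt>0$ a.e. The limit satisfies \eqref{ce}. The weak limit $w\ge0$ of $\vr_n\log\vr_n-\vr\log\vr$ satisfies
\begin{equation}\label{defect}
\int_\Omega w(\tau)\phi\le\int_0^\tau\!\!\int_\Omega w\vu\cdot\nabla\phi\qquad\text{for a.a.\ }\tau,\quad0\le\phi\in C_c^1(\R^3).
\end{equation}
\item[(ii)] If $w=0$, then $\vr_n\to\vr$ a.e., $\vr_ns_n\rightharpoonup\vr s$ and $\vF_n\rightharpoonup\vF$ in $L^1$, and $\iint\phi\sigma\le\liminf\iint\phi\sigma_n$ for bounded continuous $\phi\ge0$. The limit satisfies \eqref{ei}, and it satisfies \eqref{me} with $\vr\vg$ replaced by the weak limit of $\vr_n\vg_n$.
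\end{enumerate}
\end{Proposition}

Our sequence meets the hypotheses by \eqref{diss}, \eqref{Y}--\eqref{press} and Poincar\'e's inequality. The global bounds pass to the limit. In particular, $\vu\in L^2D_0^{1,2}(\Omega)$, $\vt-\vt_B\in L^2W_0^{1,2}(\Omega)$ and $\vr\in L^{16/9}((0,T)\times\Omega)$.

\subsubsection{The far field}

Let $\phi_R(x)=\phi(x/R)$, where $\phi\in C_c^\infty(B_1;[0,1])$ equals $1$ on $B_{1/2}$. Since $|\vr\log\vr|^{6/5}\lesssim\vr+\vr^{5/3}$, we have $w\in L^\infty L^{6/5}(\Omega)$, and so $w\vu$ is integrable. Using $\phi_R$ in \eqref{defect} and letting $R\to\infty$, we get $w=0$. Thus Proposition \ref{B}(ii) applies.

Testing the continuity equation on $\Omega_n$ with $1-\phi_R$ and using \eqref{half}, we find
\[
\sup_{n,\tau}\int_{|x|>R}\vr_n(\tau)\le\int_{|x|>R/2}\vr_0+\frac CR\longrightarrow0\qquad\text{as }R\to\infty .
\]
Hence $\int_\Omega\vr(\tau)=m_0$ for all $\tau$. Next take $A=\{|x|>R\}$ in \eqref{entropy}, and let first $R\to\infty$ and then $k\to0$. This shows that $\vr_ns_m(\vr_n,\vt_n)$ also has uniformly small tails. On bounded sets it is bounded in $L^\infty L^{4/3}$, by \eqref{eos}. Vitali's theorem and interpolation now give, for a.a.\ $\tau$,
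\begin{equation}\label{strong}
\begin{gathered}
\vr_n(\tau)\to\vr(\tau)\ \text{ in }L^1\cap L^{6/5}(\Omega),\qquad
\vt_n^3(\tau)\to\vt^3(\tau)\ \text{ in }L^1_{\rm loc}(\overline\Omega),\\
\vr_ns_m(\vr_n,\vt_n)(\tau)\to\vr s_m(\vr,\vt)(\tau)\ \text{ in }L^1(\Omega).
\end{gathered}
\end{equation}

\subsubsection{Gravity and the ballistic energy}

Define $G$ by \eqref{grav}, and put $\mathcal G[\vr]=\frac12\int(\vr+\bar\vr)\,K*(\vr+\bar\vr)$. For fixed $t$, the time $t_j$ in \eqref{gn} is within $2/n$ of $t$. Hence $\omega_n*(\vr_n(t_j)+\bar\vr)\rightharpoonup\vr(t)+\bar\vr$ in $L^{5/3}(\R^3)$. Convolution with $\nabla K$ maps this space boundedly into $W^{1,5/3}_{\rm loc}$, and so compactly into $L^3_{\rm loc}$. Thus $\vg_n(t)\to\nabla G(t)$ in $L^3_{\rm loc}$, boundedly in $t$. The weak limit of $\vr_n\vg_n$ is therefore $\vr\nabla G$, which proves \eqref{me}.

Let $\Theta$ be any admissible function. It is admissible on $\Omega_n$ for large $n$, and we pass to the limit in \eqref{be}, combined with \eqref{work} and \eqref{split}. The integral $\int E(\tau)$ is lower semicontinuous, by Fatou's lemma and the convexity of $(\vr,\bm m)\mapsto|\bm m|^2/\vr$. The other terms at time $\tau$, including $\mathcal G_n[\vr_n(\tau)]$, converge by \eqref{strong}. The initial terms converge by dominated convergence. Proposition \ref{B}(ii) handles the space-time integrals, because $\sigma_n\ge0$ and the derivatives of $\Theta$ have bounded support. We obtain \eqref{be} with the work $\int_0^\tau\!\int_\Omega\vr\nabla G\cdot\vu$ replaced by $\mathcal G[\vr(\tau)]-\mathcal G[\vr_0]$.

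It remains to see that these two quantities are equal. Since $\vr,\vr\vu\in L^\infty L^1$, the function $\omega_m*G$ is bounded and Lipschitz in $(t,x)$, and it can be used to test $\partial_t(\vr+\bar\vr)+\Div(\vr\vu)=0$. By the symmetry of the kernel $\omega_m*K$, this gives
\begin{equation}\label{ident}
\mathcal G_m[\vr(\tau)]-\mathcal G_m[\vr_0]=\int_0^\tau\!\!\int_\Omega\vr\vu\cdot(\omega_m*\nabla G).
\end{equation}
The interpolation inequality $\|\vr\|_{12/7}^4\le\|\vr\|_{5/3}^{20/9}\|\vr\|_{16/9}^{16/9}$ shows that $\vr\in L^4L^{12/7}$. Hence $\vr\vu\in L^{4/3}L^{4/3}$ by H\"older's inequality, and $\nabla G\in L^4L^4$ by the Hardy--Littlewood--Sobolev inequality. So $\vr\nabla G\cdot\vu$ is integrable, and we may let $m\to\infty$ in \eqref{ident}. This establishes \eqref{be} and proves Theorem \ref{main}. \hfill$\Box$

\end{document}
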